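\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb}
\usepackage[margin=30mm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\ep}{\epsilon}
\newcommand{\Ric}{\overline{Ric}}

\begin{document}

\title[Subsequent singularities via graphical flows]
{Subsequent singularities of mean convex flows in manifolds via graphical mean curvature flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof that every singularity of a compact mean convex mean curvature flow in a Riemannian manifold has convex type. This was shown by Ding when the flow has a smooth limit at infinity, and by Haslhofer-Hershkovits in general. Like them, we verify White's criterion that $\kappa_1/H$ is bounded below. In place of elliptic regularization, we obtain the bound from a single maximum principle estimate for smooth graphs over a closed manifold.
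\end{abstract}
\maketitle

\section{Introduction}

A closed hypersurface moving by mean curvature may become singular in finite time, and the level set flow continues it past every singularity. We consider the level set flow $t\mapsto M_t$ of the boundary $M_0$ of a smooth bounded domain in a complete $n$-dimensional Riemannian manifold $\Sigma$. We suppose that $M_0$ is \emph{mean convex}: its mean curvature for the inward normal is nonnegative, and no component is minimal.\footnote{The last condition costs nothing. A minimal component is static, and up to any given time the flow of the other components avoids a neighborhood of it. A conformal change of metric in that neighborhood makes it strictly mean convex without affecting their motion up to that time.} At a regular point of $M_t$ with $t>0$, we write $\kappa_1\le\dots\le\kappa_{n-1}$ for the principal curvatures and $H=\sum_i\kappa_i>0$. Following White \cite{W15}, a singular point $x$ has \emph{convex type} if
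\begin{enumerate}
\item each tangent flow at $x$ is a round shrinking $\R^k\times\mathbb S^{n-1-k}$, $0\le k\le n-2$, with multiplicity one;
\item $\liminf(\kappa_1/H)(x_i)\ge0$ whenever regular points $x_i$ of the flow tend to $x$.
\end{enumerate}

At the first singular time in Euclidean space, asymptotic convexity is due to Huisken-Sinestrari \cite{HS} and White \cite{W00,W03}. White's theory also covers all singular times in manifolds of dimension $n\le7$. In higher dimensions it reduces the problem to one estimate \cite[Appendix B]{W15}: a lower bound for $\kappa_1/H$ near the singular point. The difficulty is to carry such a bound past the first singular time, after which the maximum principle cannot be applied directly on $M_t$.

In Euclidean space, White \cite{W15} did this with the translating solitons of elliptic regularization \cite{ES,I94}; see also Haslhofer-Kleiner \cite{HK}. In a manifold the flow may never become extinct, and compact solitons with the required boundary need not exist. Ding \cite{D} constructed possibly noncompact solitons as limits of minimizers of truncated weighted areas. He proved that all singularities have convex type if $M_t$ tends to a smooth, possibly empty, hypersurface as $t\to\infty$. Haslhofer-Hershkovits \cite{HH} removed this assumption by means of a two-parameter family of Dirichlet problems. We give a simpler proof of the theorem in its general form, which contains Ding's theorem.

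\begin{theorem}\label{main}
Let $t\in[0,\infty)\mapsto M_t$ be the level set flow of the smooth mean convex boundary of a bounded domain in a complete Riemannian manifold of any dimension. Then every singular point of the flow has convex type.
\end{theorem}

Let $v$ be the arrival time of the flow, and let $f$ be any smooth function which equals $v$ on a thin layer swept out before the first singular time. We may take $\Sigma$ to be closed. The graph of $f/\ep$ in $\Sigma\times\R$ then flows smoothly for all time, as the graph of a function $u_\ep/\ep$. These graphs need not be mean convex. However, they carry the positive Jacobi field $(\ep^2+|Du_\ep|^2)^{-1/2}$, and it bounds their curvature up to a factor independent of $\ep$. Near the moving hypersurface $u_\ep$ tends to $v-t$, so the role of this Jacobi field is taken in the limit by $1/|Dv|$, which is exactly $H$.

This derivation of the bound involves no boundary value problem, and hence none of the existence arguments and barriers of \cite{D,HH}. It uses one parameter instead of two. It needs neither a preliminary lower bound for $H$ nor the improved Kato inequality of \cite{HH}. Uniform convergence of $u_\ep$ suffices, so convergence of Brakke flows and the local regularity theorem are not needed for the passage to the limit. The last step, White's criterion, is quoted just as in \cite{D,HH}.

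The ingredients are classical. The approximation by moving graphs is that of Evans-Spruck \cite{ES}, and S\'aez-Schn\"urer \cite{SS} also used graphs to flow through singularities. Lemma \ref{graph} adapts to $\Sigma\times\R$ the curvature estimate of Ecker-Huisken \cite[Section 4]{EH} for entire graphs. The quantity estimated in \cite{HH} is also a quotient by the vertical component of the normal. Recently, Colding-Minicozzi \cite[Section 3]{CM} used the Jacobi field $1/|Du|$ to bound the tangential Hessian of a solution $u$ of the level set equation in $\R^3$, along a level set up to its first singular time. Our observation is that the Ecker-Huisken estimate is uniform in the Evans-Spruck parameter. It therefore gives such a Hessian bound for all time, and for $u=v-t$ this is the bound which White's criterion requires.

\section{Graphical solutions of mean curvature flow}

In this section $(\Sigma,\sigma)$ is a closed $n$-dimensional Riemannian manifold, with connection $D$ and Laplacian $\Delta_\Sigma$. We give $N=\Sigma\times\R$ the product metric, and denote its connection by $\overline\nabla$, its Ricci tensor by $\Ric$, and its vertical unit vector field by $E$. For $f\in C^\infty(\Sigma)$ and $0<\ep\le1$, consider the problem
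\begin{equation}\label{eps}
\partial_tu=\Delta_\Sigma u-\frac{D^2u(Du,Du)}{\ep^2+|Du|^2},\qquad u(\cdot,0)=f.
\end{equation}
It is strictly parabolic, so it has a unique smooth solution $u=u_\ep$ on a maximal interval $[0,T)$.

Let $S_t\subset N$ be the graph of $u(\cdot,t)/\ep$, and put $W=\sqrt{\ep^2+|Du|^2}$. In coordinates on $\Sigma$, the upward normal, the metric and the second fundamental form $A=(h_{ij})$ of $S_t$ are
\[
\nu=\frac{\ep E-Du}{W},\qquad g_{ij}=\sigma_{ij}+\ep^{-2}u_iu_j,\qquad h_{ij}=\frac{(D^2u)_{ij}}{W}.
\]
With $H=g^{ij}h_{ij}$, equation \eqref{eps} reads $\partial_tu=WH$, which says that $S_t$ moves by mean curvature. Since $g\ge\sigma$, with equality on vectors orthogonal to $Du$, we have
\begin{equation}\label{hess}
|D^2u(\xi,\xi)|\le W|A|\le|D^2u|\qquad\text{for every unit vector }\xi\in T\Sigma\text{ with }\xi\perp Du.
\end{equation}

Let $\nabla$ and $\Delta$ be the connection and the Laplacian of $S_t$. Write $\Box=\frac{d}{dt}-\Delta$, where $\frac d{dt}$ is the derivative along the normal motion. The positive function $\theta=\langle\nu,E\rangle=\ep/W$ satisfies the Jacobi equation
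\begin{equation}\label{jacobi}
\Box\theta=\big(|A|^2+\Ric(\nu,\nu)\big)\theta .
\end{equation}
Indeed, $E$ is parallel, so $\frac{d}{dt}\theta=-\langle\nabla H,E\rangle$ and $\Ric(\nu,E)=0$, while the Codazzi equation gives
\[
\Delta\theta=-\langle\nabla H,E\rangle+\Ric(\nu,E-\theta\nu)-|A|^2\theta .
\]
We also recall the evolution equation \cite[Corollary 3.5]{Hu}
\[
\Box|A|^2=-2|\nabla A|^2+2|A|^4+\overline R*A*A+\overline\nabla\,\overline R*A,
\]
where $\overline R$ is the curvature tensor of $N$ and $*$ denotes universal contractions, which may involve $\nu$. Thus there is a constant $c\ge0$, depending only on $(\Sigma,\sigma)$, such that
\begin{equation}\label{evol}
\Box\theta\ge(|A|^2-c)\theta,\qquad \Box|A|^2\le-2|\nabla A|^2+2|A|^4+2c(1+|A|^2).
\end{equation}

\begin{lemma}\label{graph}
Let $\Lambda=\max_\Sigma\sqrt{1+|Df|^2+|D^2f|^2}$. For every $0<\ep\le1$, the solution $u_\ep$ exists for all $t\ge0$ and satisfies
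\begin{equation}\label{key}
W\sqrt{1+|A|^2}\le\Lambda e^{2ct}.
\end{equation}
\end{lemma}

\begin{proof}
Put $\phi=\sqrt{1+|A|^2}$. Since $|\nabla\phi|\le|\nabla A|$, we get from \eqref{evol} that
\[
\phi\,\Box\phi=\tfrac12\Box|A|^2+|\nabla\phi|^2\le|A|^4+c\phi^2\le(|A|^2+c)\phi^2 .
\]
The terms $|A|^2$ therefore cancel in the evolution of $Q=W\phi=\ep\phi/\theta$:
\[
\Box Q-2\langle\nabla\log\theta,\nabla Q\rangle=\Big(\frac{\Box\phi}{\phi}-\frac{\Box\theta}{\theta}\Big)Q\le2cQ .
\]
By \eqref{hess}, $Q\le\Lambda$ at $t=0$. As $S_t$ is closed, the maximum principle gives \eqref{key} on $[0,T)$.

Suppose that $T<\infty$. We have
\begin{equation}\label{lip}
|Du|\le Q,\qquad |\partial_tu|=W|H|\le\sqrt n\,Q,
\end{equation}
and also $|D^2u|\le\ep^{-2}Q^3$, because $g\le\ep^{-2}W^2\sigma$. So for fixed $\ep$, equation \eqref{eps} is uniformly parabolic with H\"older coefficients up to time $T$. Schauder estimates then extend the solution beyond $T$, a contradiction.
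\end{proof}

For $\ep=0$, problem \eqref{eps} is the level set equation. A continuous function $u$ is a viscosity subsolution of it if, whenever $\varphi$ is smooth and $u-\varphi$ has a strict local maximum at a point with $t>0$, we have at that point
\begin{equation}\label{visc}
\partial_t\varphi\le\Delta_\Sigma\varphi-D^2\varphi(\eta,\eta)
\end{equation}
for some vector $\eta$ with $|\eta|\le1$, where $\eta=D\varphi/|D\varphi|$ if $D\varphi\ne0$. It is a viscosity solution if both $u$ and $-u$ are subsolutions. This is the definition of \cite{ES}. The other usual conventions at $D\varphi=0$ are equivalent to it; see \cite[Section 2]{AJM}.

We use the basic theory of this equation, due to Evans-Spruck \cite{ES} and Chen-Giga-Goto \cite{CGG} in Euclidean space and to Ilmanen \cite{I92,I93} on manifolds. There is exactly one viscosity solution $u$ on $\Sigma\times[0,\infty)$ with initial value $f$, and the level set flow $F_t$ of closed sets is given by
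\begin{equation}\label{level}
F_t(\{f=s\})=\{u(\cdot,t)=s\}\qquad\text{for all }s\in\R,\ t\ge0.
\end{equation}
The maps $F_t$ preserve inclusions and satisfy $F_t\circ F_s=F_{t+s}$. For a smooth closed hypersurface they give the classical flow as long as it exists.

\begin{lemma}\label{conv}
As $\ep\to0$, $u_\ep$ converges to $u$ locally uniformly on $\Sigma\times[0,\infty)$.
\end{lemma}

\begin{proof}
We argue as in \cite{ES}. By \eqref{key}, \eqref{lip}, the Arzel\`a-Ascoli theorem and uniqueness, it suffices to check that any subsequential limit $w$ is a viscosity solution. Suppose that $w-\varphi$ has a strict local maximum at $(x,t)$, $t>0$. Along the subsequence, $u_\ep-\varphi$ has local maxima at points tending to $(x,t)$. At these points the first derivatives of $u_\ep$ and $\varphi$ agree, and $D^2u_\ep\le D^2\varphi$. So \eqref{eps} gives \eqref{visc} there with $\eta=D\varphi/\sqrt{\ep^2+|D\varphi|^2}$. Taking a convergent subsequence of these vectors, we see that $w$ is a subsolution. The same argument applies to $-w$.
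\end{proof}

\section{Proof of the main theorem}

Let $\Omega\subset\Sigma$ be the domain in Theorem \ref{main}, so that $M_t=F_t(\partial\Omega)$. From now on $A$, $H$ and $\kappa_i$ refer to $M_t$. The flow stays in $\overline\Omega$ and depends only on the metric there. We double a slightly larger compact smooth domain, and extend the metric from a neighborhood of $\overline\Omega$ to the double. In this way we may assume that $\Sigma$ is closed.

We recall the description of the flow by its arrival time; see \cite{W00} and \cite[Sections 1 and 4]{W15}. The sets $M_t$ are pairwise disjoint, so we can define $v(x)=t$ for $x\in M_t$. Near a regular point of $M_t$ with $t>0$, the function $v$ is defined and smooth, $Dv\ne0$, and the level sets of $v$ move in the direction of $Dv$ with speed $H$. Hence, for $\xi\perp Dv$,
\begin{equation}\label{arrival}
H=\frac1{|Dv|},\qquad A(\xi,\xi)=-\frac{D^2v(\xi,\xi)}{|Dv|}=-H\,D^2v(\xi,\xi).
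\end{equation}

Choose $\tau>0$ so that the flow is smooth for $0\le t\le3\tau$. Multiplying $v$ by a cutoff function supported in $\{0<v<3\tau\}$, we obtain $f\in C^\infty(\Sigma)$ with $f=v$ on $\{\tau\le v\le2\tau\}$. Let $u_\ep$, $u$, $\Lambda$ and $c$ be as in Section 2 for this $f$. For $s\in[\tau,2\tau]$ we have $M_s\subset\{f=s\}$, and so \eqref{level} gives $M_{s+t}=F_t(M_s)\subset\{u(\cdot,t)=s\}$. That is, for every $t\ge0$,
\begin{equation}\label{uv}
u(x,t)=v(x)-t\qquad\text{whenever }\ \tau\le v(x)-t\le2\tau .
\end{equation}

\begin{lemma}\label{pinch}
At every regular point $x_0\in M_{t_0}$ with $t_0\ge2\tau$,
\[
\frac{\kappa_1}{H}\ge-\Lambda e^{2ct_0}\qquad\text{and}\qquad\frac1H\le\Lambda e^{2ct_0}.
\]
\end{lemma}

\begin{proof}
Fix $t=t_0-\frac32\tau$, and let $r$ be the distance from $x_0$. On a small closed ball $B$ about $x_0$ the function $\psi=v-r^4$ is smooth, and it agrees with $v$ to second order at $x_0$. If $B$ is small enough, Lemma \ref{conv} and \eqref{uv} show that $u_\ep(\cdot,t)-\psi$ converges uniformly on $B$ to $r^4-t$. So it attains its minimum over $B$ at points $x_\ep$ which tend to $x_0$. For small $\ep$ these are interior points, and thus
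\[
D\psi=Du_\ep(\cdot,t),\qquad D^2\psi\le D^2u_\ep(\cdot,t)\qquad\text{at }x_\ep .
\]

Let $\xi$ be a unit vector at $x_0$ orthogonal to $Dv$. Since $D\psi(x_0)=Dv(x_0)\neq0$, there are unit vectors $\xi_\ep\to\xi$ at $x_\ep$ which are orthogonal to $D\psi(x_\ep)=Du_\ep(x_\ep,t)$. By \eqref{hess} and \eqref{key},
\[
D^2\psi(\xi_\ep,\xi_\ep)\le D^2u_\ep(\xi_\ep,\xi_\ep)\le\Lambda e^{2ct},\qquad |D\psi(x_\ep)|\le\Lambda e^{2ct}.
\]
Letting $\ep\to0$, we find that $D^2v(\xi,\xi)$ and $|Dv(x_0)|$ are both at most $\Lambda e^{2ct_0}$. The lemma now follows from \eqref{arrival}.
\end{proof}

It remains to apply White's criterion.

\begin{theorem}[White {\cite[Appendix B]{W15}}]\label{white}
Let $t\mapsto M_t$ be a possibly singular mean curvature flow of mean convex hypersurfaces in a smooth Riemannian manifold, and let $x\in M_t$, $t>0$, be a singular point. If $\kappa_1/H$ is bounded below at the regular points in some space-time neighborhood of $(x,t)$, then $x$ has convex type.
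\end{theorem}

\begin{proof}[Proof of Theorem \ref{main}]
Let $x\in M_t$ be a singular point, so that $t\ge3\tau$. By Lemma \ref{pinch}, $\kappa_1/H\ge-\Lambda e^{2c(t+\tau)}$ at all regular points of $M_s$ with $|s-t|<\tau$. Theorem \ref{white} shows that $x$ has convex type.
\end{proof}

The two main estimates of Haslhofer-Hershkovits \cite{HH} follow as well.

\begin{corollary}
If $H>0$ on $M_0$, then there are constants $C$ and $\rho$ such that
\[
H\ge C^{-1}e^{-\rho t}\qquad\text{and}\qquad|A|\le Ce^{\rho t}H
\]
at every regular point of $M_t$, for all $t\ge0$.
\end{corollary}

\begin{proof}
For $t\le2\tau$ this holds by compactness. For $t\ge2\tau$ it follows, with $\rho=2c$, from Lemma \ref{pinch} and the inequality $\kappa_{n-1}\le H-(n-2)\kappa_1$.
\end{proof}

\end{document}
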